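# Contraction in Thompson's metric: non-monotone flows and an optimal global theorem for generalized Riccati equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We strengthen the two main theorems of Gaubert and Qu [GQ]. First, we extend their formula for the contraction rate to flows that do not preserve the order, on arbitrary cones. Second, we replace their local contraction theorem for the generalized (stochastic) Riccati flow by a global one. The flow satisfies Birkhoff's bound. It is a strict contraction of the whole cone exactly when two finite algebraic tests hold. We determine the large-time order of its Lipschitz constant and the optimal small-time exponent. The latter grows exponentially with the controllability index. As a by-product we find the optimal exponent in the null-control estimate of Lü and Wang.

## 1. Known and new results

### 1.1 Flows on cones

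Let $\mathcal C$ be a closed convex pointed cone in a real Banach space, with nonempty interior $\mathcal C_0$ and dual cone $\mathcal C^*$. Thompson's metric on $\mathcal C_0$ is
$$d_T(x,y)=\min\{\delta\ge0: e^{-\delta}x\le y\le e^{\delta}x\}.$$
Let $U\subset\mathcal C_0$ be nonempty and open, with $\lambda U\subset U$ for $0<\lambda\le1$, and let $J=[0,T)$. Let $\phi_s(x)$ be continuous on $J\times U$, and Fréchet differentiable and locally Lipschitz in $x$.

The *contraction rate* $\alpha$ of $\dot x=\phi_t(x)$ on $U$ is the supremum of the real numbers $a$ such that
$$d_T(x(t),y(t))\le e^{-a(t-s)}d_T(x(s),y(s))\tag{1}$$
for all pairs of solutions that stay in $U$ on $[s,t]$.

For order-preserving flows, [GQ, Theorem 1.1] gives a formula for $\alpha$. For other flows, Nussbaum [N] gave a Finsler characterization, which he made explicit for the orthant. The introduction of [GQ] says that this explicit formula "appears to have no natural generalization to abstract cones", and leaves symmetric cones for further work. The sequel [GQ2] gives formulas of a related type for Hopf's seminorm and Hilbert's projective metric.

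**Theorem 1.** *Suppose that $U$ is convex, or that the flow is order-preserving on $U$. Then*
$$\alpha=-\sup\ q\big(D\phi_s(x)(x-2w)-\phi_s(x)\big),\tag{2}$$
*where the supremum is over $s\in J$, $x\in U$, $q\in\mathcal C^*$ and $0\le w\le x$ with $q(x)=1$ and $q(w)=0$. For an order-preserving flow one may restrict to $w=0$.*

The last sentence is [GQ, Theorem 1.1]. For positive definite matrices, the variable $w$ can be eliminated; see (8). The proof of Theorem 1 is elementary. Most of our work concerns the Riccati equation, where the infinitesimal rate $\alpha$ misses most of the contraction.

### 1.2 The generalized Riccati flow

Let $\mathbb P$ be the cone of positive definite $n\times n$ matrices. A prime denotes transposition. Consider the system with constant coefficients
$$dx=(Ax+Bu)\,ds+\sum_j(C_jx+D_ju)\,dW_j,\tag{3}$$
driven by finitely many independent Brownian motions. The running cost has a positive semidefinite matrix $\left(\begin{smallmatrix}Q&L'\\L&R\end{smallmatrix}\right)$ with $R>0$.

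The substitution $u=R^{-1/2}\tilde u-R^{-1}Lx$ leaves the Riccati equation unchanged. We therefore assume $R=I$, $L=0$ and $Q\ge0$. The equation is $\dot P=\phi(P)$, where
$$\phi(P)=A'P+PA+\sum_jC_j'PC_j+Q-\Big(PB+\sum_jC_j'PD_j\Big)N(P),$$
$$N(P)=\Big(I+\sum_jD_j'PD_j\Big)^{-1}\Big(B'P+\sum_jD_j'PC_j\Big).$$
Write $F_t$ for its flow. Let $\Lambda(t)$ be the Lipschitz constant of $F_t$ on $(\mathbb P,d_T)$, and let $\Delta(t)\le\infty$ be the diameter of $F_t(\mathbb P)$.

The best previous results known to me are the following.

* **Without noise**, strict contraction under controllability and observability goes back to Bougerol [B]. Liverani–Wojtkowski [LiW] and Lawson–Lim [LL] obtained Birkhoff's formula $\Lambda=\tanh(\Delta/4)$. These proofs use the symplectic structure, which is lost when there is noise.
* **With noise**, [GQ, Theorem 1.2] assumes $Q>0$ and gives contraction that is uniform only on sets bounded above. That paper also treats one step of the discrete equation, and argues formally that global strict contraction should not be expected for the flow. Later exponential convergence estimates, such as [SWY], concern a fixed initial condition.
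* **Null controllability.** Sîrbu and Tessitore [ST] related it to a singular Riccati equation. Lü and Wang [LüW], extending Goreac [G], recently characterized it algebraically for (3). They bound the control energy in time $t\le1$ by $Kt^{-N}$, with an unspecified integer $N$.

Define increasing sequences of subspaces by $S_0=\{0\}$, $O_1=\operatorname{im}Q$, and
$$S_{k+1}=\{Ax+Bu:\ x\in S_k,\ C_jx+D_ju\in S_k\text{ for all }j\},$$
$$O_{k+1}=O_k+A'O_k+\sum_jC_j'O_k.$$
Both are constant for $k\ge n$. Call the system *controllable* if $S_n=\mathbb R^n$, and *observable* if $O_n=\mathbb R^n$. Its *indices* are the least $r$ and $\rho$ with $S_r=O_\rho=\mathbb R^n$. The spaces $S_k^\perp$ are those of [G, LüW]. Observability is exact observability in the sense of [ZC].

**Theorem 2 (global contraction).** *Let $t>0$.*

(a) *$\Lambda(t)\le\tanh(\Delta(t)/4)$.*

(b) *$\Lambda(t)<1$ if and only if $\Delta(t)<\infty$, if and only if the system is controllable and observable.*

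(c) *For any $P_0>0$, the Lipschitz constant of $F_t$ on $\{0<P\le P_0\}$ is less than $1$ if and only if the system is observable.*

(d) *If the system is controllable and observable, there is a unique equilibrium $\bar P\in\mathbb P$. The linearization $\mathcal L=D\phi(\bar P)$ is exponentially stable, and there are $c,K>0$ such that*
$$c\|e^{s\mathcal L}\|\le\Lambda(s)\le K\|e^{s\mathcal L}\|\qquad\text{for all }s\ge0.$$

(e) *The rate $\alpha$ on $\mathbb P$ is positive if and only if $S_1=O_1=\mathbb R^n$.*

Thus the formula of [GQ] detects global contraction only when $r=\rho=1$, although it holds for all finite $r,\rho$. To quantify it, put
$$\beta_1=1,\qquad \beta_r=3\cdot2^{r-2}\quad(r\ge2),\qquad \gamma=\rho+\frac{\beta_r-1}{2}.$$

**Theorem 3 (optimal exponents).**

(a) *If the system has indices $r,\rho$, there are $c,K>0$ such that, for $0<t\le1$ and all $P\ge0$,*
$$c\,t^{2\rho-1}I\le F_t(P)\le K\,t^{-\beta_r}I,\qquad \Lambda(t)\le1-c\,t^{\gamma}.\tag{4}$$

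(b) *For every $r,\rho\ge1$ there is a system with these indices, of dimension at most $r+\rho+1$, for which $\Lambda(t)\ge1-Kt^\gamma$ on $(0,1]$. None of the three exponents in (4) can be improved.*

(c) *For every $\ell\ge1$ there is a controllable system with one Brownian motion, $Q=I$ and $n=2\ell+2$, for which $\Lambda(t)\ge1-Kt^{2^{\ell-1}+\ell+1}$ on $(0,1]$.*

Part (c) shows that exponentially large exponents occur in the exact setting of [GQ]. I do not determine the optimal exponent for a prescribed number of Brownian motions.

**Corollary 4.** *If (3) has controllability index $r$, every $\xi\in\mathbb R^n$ can be steered to $0$ almost surely in time $t\le1$ with*
$$\mathbb E\int_0^t|u|^2ds\le Kt^{-\beta_r}|\xi|^2.$$
*The exponent is optimal for every $r$.*

This identifies the best exponent, in terms of $r$, in the energy bound of [LüW]. Without noise the exponent is $2r-1$, by Seidman [S].

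Below, $c$ and $K$ denote positive constants that depend only on the system, unless stated otherwise.

## 2. Proof of Theorem 1

Fix $x_0\in\mathcal C_0$. The set $\Omega=\{q\in\mathcal C^*:q(x_0)=1\}$ is norm bounded and weak-* compact, and
$$d_T(x,y)=\max_{q\in\Omega}|\log q(y)-\log q(x)|.$$
For $s\in J$ and $q\in\mathcal C^*\setminus\{0\}$, put $h_q(x)=q(\phi_s(x))/q(x)$.

Along two solutions, the functions $\pm(\log q(y(t))-\log q(x(t)))$ and their time derivatives are jointly continuous in $(t,q)$. By Danskin's rule, the right derivative of their maximum is the maximum of the derivatives over the maximizers. Hence (1) holds for all pairs of solutions if and only if, for all $s\in J$ and $x\ne y$ in $U$,
$$h_q(y)-h_q(x)\le-a\,d_T(x,y)\quad\text{whenever}\quad q(y)=e^{d_T(x,y)}q(x).\tag{5}$$

Let $\Sigma$ be the supremum in (2). Given an admissible $(s,x,q,w)$, put $y_\tau=e^\tau(x-w)+e^{-\tau}w$ for small $\tau>0$. Then $e^{-\tau}x\le y_\tau\le e^\tau x$ and $q(y_\tau)=e^\tau$, so $d_T(x,y_\tau)=\tau$. Moreover,
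$$\frac{d}{d\tau}h_q(y_\tau)\Big|_{\tau=0}=q\big(D\phi_s(x)(x-2w)-\phi_s(x)\big).\tag{6}$$
Thus (5) gives $\Sigma\le-\alpha$.

Conversely, take $x,y,q$ as in (5) and put $\delta=d_T(x,y)$. We show that $h_q(y)-h_q(x)\le\Sigma\delta$.

Suppose first that $U$ is convex. We use Nussbaum's geodesic (see [NW]). Put
$$p_+=\frac{y-e^{-\delta}x}{2\sinh\delta},\qquad p_-=\frac{e^\delta x-y}{2\sinh\delta},$$
$$g(\tau)=e^\tau p_++e^{-\tau}p_-=\frac{\sinh(\delta-\tau)\,x+\sinh(\tau)\,y}{\sinh\delta},\qquad0\le\tau\le\delta.\tag{7}$$
The coefficients of $x$ and $y$ are nonnegative and have sum in $(0,1]$, so $g(\tau)\in U$. Also $p_\pm\ge0$ and $q(p_-)=0$. Apply (6) at the point $g(\tau)$, with $w=e^{-\tau}p_-$ and with $q$ rescaled. It gives $\frac d{d\tau}h_q(g(\tau))\le\Sigma$, and the claim follows.

Suppose instead that the flow preserves the order. The point $z=e^{-\delta}y\in U$ satisfies $z\le x$ and $q(z)=q(x)$. For the solutions through $x$ and $z$ at time $s$, the function $q(x(t)-z(t))$ is nonnegative and vanishes at $t=s$. Hence $h_q(z)\le h_q(x)$. Now apply (6) with $w=0$ along the curve $e^\tau z\in U$, $0\le\tau\le\delta$. This proves the claim using only $w=0$. ∎

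**The matrix case.** On $\mathbb P$, an admissible $q$ at $P$ is a convex combination of forms $Z\mapsto v'Zv$ with $v'Pv=1$, each vanishing on $w$. For such a $v$, put $\Pi=I-P^{1/2}vv'P^{1/2}$. The admissible $w$ are the matrices $P^{1/2}ZP^{1/2}$ with $0\le Z\le\Pi$. Maximizing over $Z$ gives
$$-\alpha=\sup_{s,\ P\in U,\ v'Pv=1}\Big\{v'\big(D\phi_s(P)P-\phi_s(P)\big)v+2\operatorname{tr}\Big(\Pi P^{1/2}\,D\phi_s(P)^*(vv')\,P^{1/2}\Pi\Big)_-\Big\}.\tag{8}$$
Here $*$ is the adjoint for the trace inner product, and $Z_-=(|Z|-Z)/2$.

## 3. Birkhoff's bound

For a progressively measurable process $f$, write $\|f\|_t^2=\mathbb E\int_0^t|f|^2ds$. Controls are the processes with $\|u\|_t<\infty$.

We use the standard linear-quadratic theorem [YZ, Chapter 6]. For $P\ge0$, the solution $F_t(P)\ge0$ exists for all $t\ge0$, and
$$\xi'F_t(P)\xi=\min_u\Big\{\|Q^{1/2}x\|_t^2+\|u\|_t^2+\mathbb E\,x(t)'Px(t)\Big\},\qquad x(0)=\xi.\tag{9}$$
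The minimum is attained by $u(s)=-N(F_{t-s}(P))x(s)$.

In particular $F_t$ preserves the order. It also preserves $\mathbb P$: if $P>0$, zero cost forces $u=0$ and $e^{tA}\xi=\mathbb Ex(t)=0$.

Fix $t>0$, $P>0$ and $\xi\ne0$, and put
$$f(\lambda)=\xi'F_t(\lambda P)\xi,\qquad a=f(0).$$
The running cost in (9) is a continuous coercive quadratic function of $u$. It therefore equals $a+\|u-u_0\|_*^2$ for some control $u_0$ and an equivalent Hilbert norm $\|\cdot\|_*$. Also $P^{1/2}x(t)=b+T(u-u_0)$, where $T$ is a bounded operator into the square-integrable random vectors. Minimizing over $u$ and applying the spectral theorem gives
$$f(\lambda)=a+\lambda\langle b,(I+\lambda TT^*)^{-1}b\rangle=a+\int_{[0,\infty)}\frac{\lambda}{1+\lambda s}\,d\mu(s)$$
for a finite positive measure $\mu$. Consequently,
$$f-\lambda \frac{df}{d\lambda}=a+\int\frac{\lambda^2s}{(1+\lambda s)^2}\,d\mu(s)\ge a\ge0.\tag{10}$$

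Bounds along rays give Lipschitz bounds, as follows. Suppose that $\lambda\,df/d\lambda\le\theta f$ on $(0,1]$ for every $\xi$. Then $F_t(\lambda P)\ge\lambda^\theta F_t(P)$ for $\lambda\le1$. If $d_T(P_1,P)=\delta$, it follows that
$$F_t(P_1)\ge F_t(e^{-\delta}P)\ge e^{-\theta\delta}F_t(P).\tag{11}$$
So if the supposition holds for all $P$ in a set, $F_t$ is $\theta$-Lipschitz on that set. In particular, (10) gives $\Lambda(t)\le1$.

**Proof of Theorem 2(a).** We may assume that $\Delta=\Delta(t)$ is finite. It is positive because $F_t$ is injective. Since $f(\lambda_1)\le e^\Delta f(\lambda_2)$ for all $\lambda_1,\lambda_2>0$, we have $a>0$ and
$$\int s^{-1}d\mu(s)=f(\infty)-a\le(e^\Delta-1)a.$$
By Cauchy–Schwarz and (10),
$$(f-a)^2\le(e^\Delta-1)\,a\,\Big(f-\lambda\frac{df}{d\lambda}-a\Big).$$
With $\psi=f/a$, this gives
$$1-\frac\lambda f\frac{df}{d\lambda}\ \ge\ \frac{\psi-2+e^\Delta/\psi}{e^\Delta-1}\ \ge\ \frac2{e^{\Delta/2}+1}=1-\tanh\frac\Delta4.$$
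Now apply (11). ∎

We record the consequence
$$1-\Lambda(t)\ge e^{-\Delta(t)/2}.\tag{12}$$

## 4. An upper bound independent of the initial matrix

All Itô processes in this section have square-integrable initial values and coefficients. We write $df=\dot f\,ds+\hat f\,dW$, so that $\dot f$ is the drift and $\hat f$ is the family of diffusion coefficients.

The next lemma gives stochastic forms of the Caccioppoli and Landau–Kolmogorov inequalities.

**Lemma 5.** *Let $f$ be an Itô process on $[0,a+h]$. Then*
$$\|\hat f\|_a^2\le h^{-1}\|f\|_{a+h}^2+2\|f\|_{a+h}\|\dot f\|_{a+h}.\tag{13}$$
*If $\dot f=\eta+\zeta$, where $\eta$ is an Itô process, then for $0<\delta\le h$,*
$$\|\eta\|_a\le2\delta^{-1}\|f\|_{a+h}+\delta\|\dot\eta\|_{a+h}+\|\zeta\|_{a+h}.\tag{14}$$

*Proof.* Itô's formula gives
$$\mathbb E|f(s)|^2=\mathbb E|f(0)|^2+2\,\mathbb E\int_0^sf\cdot\dot f+\|\hat f\|_s^2.$$
Averaging over $s\in[a,a+h]$ proves (13).

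Let $\mathbb E_s$ be conditional expectation at time $s$. For $s\le a$,
$$\delta\,\eta(s)=\mathbb E_s\Big[f(s+\delta)-f(s)-\int_0^\delta\zeta(s+\tau)\,d\tau-\int_0^\delta(\delta-\tau)\dot\eta(s+\tau)\,d\tau\Big].$$
The inequalities of Jensen and Minkowski give (14). ∎

**Proposition 6.** *Suppose that $S_r=\mathbb R^n$ and $0<t\le1$. Let $y$ be an Itô process on $[0,t]$ with*
$$dy=-\Big(A'y+\sum_jC_j'z_j+g\Big)ds+\sum_jz_j\,dW_j.$$
*Put $o=B'y+\sum_jD_j'z_j$ and $\varepsilon=\|o\|_t+\|g\|_t$. Then*
$$\mathbb E|y(0)|^2\le Kt^{-\beta_r}\varepsilon^2.$$

*Proof.* **Step 1: an energy estimate.** By Itô's formula and Young's inequality,
$$\mathbb E|y(s)|^2\ge\mathbb E|y(0)|^2+\tfrac12\|z\|_s^2-K\|y\|_s^2-\varepsilon^2.$$
For $0<h\le b\le t$, averaging over $s\in[b-h,b]$ gives
$$\mathbb E|y(0)|^2+\|z\|_{b-h}^2\le K\big(h^{-1}\|y\|_b^2+\varepsilon^2\big).\tag{15}$$
Put $\nu=(\beta_r-1)/2$. By (15) with $b=h=t/2$, it suffices to prove
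$$\|y\|_{t/2}\le Kt^{-\nu}\varepsilon.\tag{16}$$

Let $\pi_k$ be the orthogonal projection onto $S_k$. Each $\xi\in S_1$ has the form $Bu$ with $D_ju=0$ for all $j$, and then $\xi\cdot y=u\cdot o$. Hence $\|\pi_1y\|_t\le K\varepsilon$. This proves (16) for $r=1$. Assume now that $r\ge2$.

**Step 2: from $S_k$ to $S_{k+1}$.** Fix $0<a<b\le t$, and put
$$h=\frac{b-a}{2r},\qquad b_k=b-2kh,\qquad Y_k=\|\pi_ky\|_{b_k},\qquad H=h^{-1/2}\|y\|_b+\varepsilon.$$
Then $Y_1\le K\varepsilon$ and $Y_r=\|y\|_a$. By (15), $\|\dot y\|_{b-h}\le KH$.

Let $1\le k<r$ and $0<\delta\le h$. Applying (13) to $\pi_ky$ gives
$$\|\pi_kz\|_{b_k-h}^2\le h^{-1}Y_k^2+KY_kH\le K(\delta^{-1}Y_k+\delta H)^2.\tag{17}$$

Take $\xi$ in a fixed basis of $S_{k+1}$. Write $\xi=Ax+Bu$ with fixed vectors $x,u$ such that $x\in S_k$ and all $C_jx+D_ju\in S_k$. The drift of $f=-x\cdot y$ is $\eta+\zeta$, where
$$\eta=\xi\cdot y,\qquad\zeta=\sum_j(C_jx+D_ju)\cdot z_j-u\cdot o+x\cdot g.$$
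Only $\pi_ky$ enters $f$, and only $\pi_kz$, $o$ and $g$ enter $\zeta$. Apply (14) with the endpoints $b_{k+1}$ and $b_k-h$, and use (17). Summing over the basis gives
$$Y_{k+1}\le K\big(\delta^{-1}Y_k+\delta H+\varepsilon\big),\qquad0<\delta\le h.\tag{18}$$

**Step 3: choice of scales.** We claim that, for $1\le k\le r$,
$$Y_k\le K\big(\delta H+\delta^{1-2^{k-1}}\varepsilon\big),\qquad0<\delta\le h.\tag{19}$$
This holds for $k=1$. To pass from $k$ to $k+1$, insert (19), with $\delta^2$ in place of $\delta$, into (18).

The last step allows a better choice. Let $0<\theta\le1$ and $k=r-1$. Use (18) with $\delta=\theta h$, and (19) with $\delta=\theta^2h^{3/2}$. Since $-1+\frac32(1-2^{r-2})=-\nu$, we obtain
$$Y_r\le K\theta h^{1/2}H+K_\theta h^{-\nu}\varepsilon,$$
where $K$ does not depend on $\theta$. Also $h^{1/2}H\le\|y\|_b+\varepsilon$. Fixing $\theta$ small enough therefore gives
$$\|y\|_a\le2^{-\nu-1}\|y\|_b+K(b-a)^{-\nu}\varepsilon\qquad\text{for all }0<a<b\le t.$$

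**Step 4: absorption.** We use the standard iteration from elliptic regularity theory. Apply the last inequality along $a_i=t(1-2^{-i})$, $i\ge1$. Since $\|y\|_t<\infty$, the remainder tends to zero, and
$$\|y\|_{t/2}\le Kt^{-\nu}\varepsilon\sum_{i\ge1}2^{-(\nu+1)(i-1)}\,2^{\nu(i+1)}.$$
The series converges, so (16) holds. ∎

**Proof of the upper bound on $F_t(P)$ in (4).** Let $(x,u)$ be optimal in (9). Put
$$P_s=F_{t-s}(P),\qquad y=P_sx,\qquad z_j=P_s(C_jx+D_ju).$$
The feedback formula for $u$ says exactly that $B'y+\sum_jD_j'z_j=-u$. The diffusion coefficients of $y$ are the $z_j$, and its drift is
$$-\phi(P_s)x+P_s(Ax+Bu)=-\Big(A'y+\sum_jC_j'z_j+Qx\Big).$$
Proposition 6, with $g=Qx$ and $o=-u$, gives
$$|F_t(P)\xi|^2\le Kt^{-\beta_r}\big(\|u\|_t^2+\|Qx\|_t^2\big)\le Kt^{-\beta_r}\,\xi'F_t(P)\xi.$$
The constant does not depend on $P$. Taking for $\xi$ a top eigenvector gives $F_t(P)\le Kt^{-\beta_r}I$. This uses only controllability. ∎

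## 5. The lower bound

Assume that $O_\rho=\mathbb R^n$, and let $0<t\le1$. Let $x^0$ solve (3) with $u=0$ and $x^0(0)=\xi$. For any control, the usual linear SDE estimate gives $\|x-x^0\|_t\le K\|u\|_t$. Hence, by (9),
$$\xi'F_t(0)\xi\ge c\,\|Q^{1/2}x^0\|_t^2.$$

The second moment $X$ of $x^0$ solves $\dot X=AX+XA'+\sum_jC_jXC_j'$. Iterating Duhamel's formula yields
$$\|Q^{1/2}x^0\|_t^2=\sum_{k\ge0}\ \sum_{j_1,\dots,j_k}\ \int_{\tau_i\ge0,\ \sum\tau_i\le t}\big|Q^{1/2}e^{\tau_0A}C_{j_1}e^{\tau_1A}\cdots C_{j_k}e^{\tau_kA}\xi\big|^2\,d\tau_0\cdots d\tau_k.$$

Let $\mathcal I$ be one of these integrals with $k\le\rho-1$. Rescale to the unit simplex, and expand the vector inside the norm to total degree $p=\rho-1-k$. All norms on polynomials of degree at most $p$ are equivalent. Therefore
$$t^{-(k+1+2p)}\,\mathcal I\ \ge\ c\sum_{a_0+\dots+a_k\le p}\big|Q^{1/2}A^{a_0}C_{j_1}A^{a_1}\cdots C_{j_k}A^{a_k}\xi\big|^2-Kt^2|\xi|^2.$$
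Since $\mathcal I\ge0$ and $k+1+2p\le2\rho-1$, the left side is at most $t^{-(2\rho-1)}\mathcal I$.

Sum these finitely many inequalities. Every word of length at most $\rho-1$ in $A$ and the $C_j$ occurs on the right. As $O_\rho=\mathbb R^n$, the resulting sum of squares is positive definite in $\xi$. Thus
$$F_t(P)\ge F_t(0)\ge c\,t^{2\rho-1}I$$
for small $t$. By (9), $F_t(0)$ is nondecreasing in $t$, so the bound extends to $(0,1]$ with a smaller $c$. This uses only observability.

Together, the two matrix bounds give $e^{\Delta(t)}\le Kt^{-(\beta_r+2\rho-1)}=Kt^{-2\gamma}$. By (12), $1-\Lambda(t)\ge ct^\gamma$. This proves Theorem 3(a). ∎

## 6. Proof of Theorem 2(b)–(e)

**Sufficiency in (b) and (c).** If the system is controllable and observable, (4) gives $\Delta(t)<\infty$ for $t\le1$. For $t>1$ we have $F_t(\mathbb P)\subset F_1(\mathbb P)$. Part (a) shows that $\Delta(t)<\infty$ implies $\Lambda(t)<1$.

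If the system is observable, then $F_t(0)>0$ by Section 5. So $F_t(0)\ge\eta F_t(P_0)$ for some $\eta>0$. For $P\le P_0$ and $\lambda\le1$, (10) gives $\lambda\,df/d\lambda\le(1-\eta)f$. Now apply (11).

**Necessity in (b) and (c).** Here constants may depend on $t$ and $P_0$.

Suppose that the system is not observable, and take $0\ne\xi\in O_n^\perp$. This space lies in $\ker Q$ and is invariant under $A$ and all $C_j$. The zero control therefore gives $\xi'F_t(\lambda P_0)\xi\le K\lambda$. A Lipschitz constant $\theta$ on $\{0<P\le P_0\}$ gives $\xi'F_t(\lambda P_0)\xi\ge c\lambda^\theta$ for $\lambda\le1$. Letting $\lambda\to0$ forces $\theta\ge1$.

Suppose that the system is not controllable. We use the dual process of [G, LüW]. Put $V=S_n^\perp\ne\{0\}$. For $v\in V$, consider the functional $(x,u)\mapsto v\cdot(Ax+Bu)$, with $x\in S_n$. It vanishes whenever the projections of all $C_jx+D_ju$ onto $V$ vanish, so it factors through these projections. Doing this for a basis of $V$, we obtain linear maps $\Gamma_j:V\to V$ with
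$$B'v+\sum_jD_j'\Gamma_jv=0,\qquad A'v+\sum_jC_j'\Gamma_jv\in V\qquad(v\in V).$$
Take $0\ne\xi\in V$, and solve in $V$ the equation
$$dy=-\Big(A'+\sum_jC_j'\Gamma_j\Big)y\,ds+\sum_j\Gamma_jy\,dW_j,\qquad y(0)=\xi.$$
If $x(0)=\xi$, Itô's formula gives $\mathbb E\,x(t)\cdot y(t)=|\xi|^2$ for every control. Hence $\mathbb E|x(t)|^2\ge c$, and so $\xi'F_t(\lambda I)\xi\ge c\lambda$. But $\xi'F_t(\lambda I)\xi\le K\lambda^{\Lambda(t)}$ for $\lambda\ge1$. Thus $\Lambda(t)=1$.

**Part (d).** The space $(\mathbb P,d_T)$ is complete, so $F_1$ has a unique fixed point $\bar P$. Since the maps $F_s$ commute, $\bar P$ is the unique equilibrium.

We have $DF_s(\bar P)=e^{s\mathcal L}$ and
$$d_T(\bar P+Z,\bar P)=\|\bar P^{-1/2}Z\bar P^{-1/2}\|+O(\|Z\|^2).$$
Hence $\Lambda(s)\ge c\|e^{s\mathcal L}\|$. Since $\Lambda(s)\le\Lambda(1)^{\lfloor s\rfloor}$, the operator $\mathcal L$ is exponentially stable. By the Jordan form, $\|e^{s\mathcal L}\|$ is comparable to $G(s)=(1+s)^je^{-\omega s}$ for some $j\ge0$ and $\omega>0$.

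Put $E(s)=F_s(P)-\bar P$. Since $d_T(F_s(P),\bar P)\le\Lambda(s-1)\Delta(1)$, we have $E(s)\to0$ uniformly in $P\in\mathbb P$. Also $\dot E=\mathcal LE+O(\|E\|^2)$.

Choose a norm in which $e^{s\mathcal L}$ has operator norm at most $e^{-3\omega s/4}$. Gronwall's inequality gives $\|E(s)\|\le Ke^{-2\omega s/3}$ for $s\ge s_0$, with $s_0$ and $K$ independent of $P$. Duhamel's formula then gives
$$\|E(s)\|\le KG(s-s_0)+K\int_{s_0}^sG(s-\tau)e^{-4\omega\tau/3}d\tau\le KG(s).$$
Thus $\Lambda(s)\le\Delta(s)/4\le KG(s)$ for large $s$. For bounded $s$, use $\Lambda\le1$.

**Part (e).** If $S_1=O_1=\mathbb R^n$, then $\gamma=1$. Letting $i\to\infty$ in $\Lambda(s)\le\Lambda(s/i)^i\le(1-cs/i)^i$ gives $\alpha\ge c$.

Conversely, direct differentiation gives $\phi(P)-D\phi(P)P=Q+N(P)'N(P)$, as in [GQ]. By Theorem 1, for every unit vector $\xi$ and every $\lambda>0$,
$$\alpha\le\lambda^{-1}\big(\xi'Q\xi+|N(\lambda I)\xi|^2\big).$$
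If $Q\xi=0$, the right side tends to $0$ as $\lambda\to0$. If $\xi\perp S_1$, then $(B'+\sum_jD_j'C_j)\xi$ lies in the range of $\sum_jD_j'D_j$. In that case $N(\lambda I)\xi$ stays bounded as $\lambda\to\infty$, and the right side again tends to $0$. ∎

## 7. Optimality

Each example consists of a deterministic *probe* and a noisy *base*. The main control of the probe injects noise into the base. Removing that noise quickly is very expensive, so the probe is hard to steer.

### 7.1 The probe

Fix $\rho\ge1$ and $\chi\in\{1,2\}$. The probe has states $w_0,\dots,w_{\rho-1}$, and one more state $v$ if $\chi=2$. Its controls are $a,a_1,\dots,a_{\rho-1}$. The equations are
$$\dot w_0=a\quad(\chi=1),\qquad\qquad \dot v=a,\quad\dot w_0=v\quad(\chi=2),$$
$$\dot w_i=w_{i-1}+a_i\qquad(1\le i\le\rho-1).$$
The matrix $Q$ is diagonal. It has weight $0$ on $w_0,\dots,w_{\rho-2}$ and weight $1$ on all other states, including those of the base. The observability index is therefore $\rho$.

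### 7.2 Two bases

Both bases have controls $u_1,\dots,u_{\ell+1}$, where $\ell\ge1$. They have states $x_1,\dots,x_\ell$ and further states $y_i$.

**Base I** is used with $\chi=2$:
$$dx_i=u_i\,ds+u_{i+1}\,dW_0+\mathbf 1_{\{i=\ell\}}\,a\,dW_1\qquad(1\le i\le\ell),$$
$$dy_1=u_{\ell+1}\,ds,\qquad dy_2=y_1\,ds+\sum_{i=1}^\ell x_i\,dW_i.$$
For the combined system, $S_1$ is spanned by the coordinate directions $x_1,w_1,\dots,w_{\rho-1}$. The following steps add $x_2,\dots,x_\ell$ one at a time, then $y_1$ and $v$, and finally $y_2$ and $w_0$. Thus $r=\ell+2$ and $n=r+\rho+1$. Put
$$b=3\cdot2^\ell=\beta_r,\qquad\sigma=b-3.$$

**Base II** is used with $\chi=\rho=1$, and has one Brownian motion:
$$dx_i=u_i\,ds+u_{i+1}\,dW\quad(1\le i\le\ell),\qquad dy_1=u_{\ell+1}\,ds+x_1\,dW,$$
$$dy_i=y_{i-1}\,ds+x_i\,dW\quad(2\le i\le\ell),\qquad dy_{\ell+1}=y_\ell\,ds+a\,dW.$$
The spaces $S_k$ acquire the directions $x_1,\dots,x_\ell,y_1,\dots,y_{\ell+1},w_0$ in that order. So the combined system is controllable, with $n=2\ell+2$ and $Q=I$. Put
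$$b=2^\ell,\qquad\sigma=b+2\ell.$$

For either base, let $\kappa=1/t\ge1$ and define
$$p_i=\kappa^{b(1-2^{-i})}\quad(0\le i\le\ell),\qquad q_i=p_\ell\,\kappa^{2i-1},\qquad\Phi=\sum_{i=1}^\ell p_ix_i^2+\sum_iq_iy_i^2.$$
Then $p_0=1$ and $p_i^2=p_{i-1}\kappa^b$. Each $x_i$ enters the noise of a state whose weight in $\Phi$ is at least $\kappa^b$. The control $a$ enters the noise of a state of weight $\kappa^\sigma$. Hence the sum of $u_1^2$ and the Itô drift of $\Phi$ is at least
$$\sum_{i=1}^\ell\big(p_{i-1}u_i^2+2p_ix_iu_i+\kappa^bx_i^2\big)+\big(p_\ell u_{\ell+1}^2+2q_1y_1u_{\ell+1}\big)+\sum_{i\ge2}2q_iy_iy_{i-1}+\kappa^\sigma a^2.$$

The terms of the first sum are perfect squares. The next bracket is at least $-\kappa q_1y_1^2$. Since $q_i=\kappa^2q_{i-1}$, we also have
$$2q_iy_iy_{i-1}\ge-\kappa\big(q_iy_i^2+q_{i-1}y_{i-1}^2\big).$$
The whole expression is therefore at least $-2\kappa\Phi+\kappa^\sigma a^2$.

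It follows that $\Psi(s)=\mathbb E\Phi(s)+\|u_1\|_s^2$ satisfies $\dot\Psi\ge-2\kappa\Psi+\kappa^\sigma\mathbb Ea^2$ almost everywhere. As $\Psi(0)\ge0$ and $\kappa t=1$, every control satisfies
$$\mathbb E\Phi(t)+\|u_1\|_t^2\ge e^{-2}t^{-\sigma}\|a\|_t^2.\tag{20}$$

For $r=1,2$ we use the probe alone, with $\chi=r$, $\sigma=0$ and $\Phi=0$. The term $\|a\|_t^2$ of the running cost then takes the place of (20).

### 7.3 The Lipschitz constant

For $\lambda>0$, let $P^\lambda\in\mathbb P$ be the matrix of the quadratic form
$$\Phi+\lambda w_0^2+t^{2\rho-1}\cdot(\text{sum of the squares of the other probe states}).$$
Then $d_T(P^\lambda,P^{e\lambda})=1$. Let $\xi$ be the unit vector in the direction $w_0$, and put $V(\lambda)=\xi'F_t(P^\lambda)\xi$.

With zero control, the base and $v$ stay at $0$, and $w_i(s)=s^i/i!$. Hence
$$V(\lambda)\le\lambda+Kt^{2\rho-1}.$$

For an arbitrary control, put
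$$m=\mathbb Ew_0(t)=1+\int_0^t(t-s)^{\chi-1}\,\mathbb Ea(s)\,ds.$$
Then $(m-1)^2\le t^{2\chi-1}\|a\|_t^2$. Set $M=e^{-2}t^{-(\sigma+2\chi-1)}$. By (20) and Jensen's inequality,
$$V(\lambda)\ge\min_m\{M(m-1)^2+\lambda m^2\}=\frac{\lambda}{1+\lambda/M}.$$
Combining the two bounds gives
$$\Lambda(t)\ge\log\frac{V(e\lambda)}{V(\lambda)}\ge1-\frac{e\lambda}M-\frac{Kt^{2\rho-1}}\lambda.$$
Taking $\lambda=(Mt^{2\rho-1})^{1/2}$, we conclude that
$$1-\Lambda(t)\le K\,t^{\rho+\chi-1+\sigma/2}.\tag{21}$$

For Base II, the exponent in (21) is $2^{\ell-1}+\ell+1$. This proves Theorem 3(c).

For the probe alone ($r=1,2$) and for Base I ($r\ge3$), the exponent is $\gamma$. For these systems, (12) also gives
$$\frac{\sup_P\|F_t(P)\|}{\lambda_{\min}(F_t(0))}\ge e^{\Delta(t)}\ge c\,t^{-\beta_r-(2\rho-1)}.$$
Together with (4), this forces
$$\sup_P\|F_t(P)\|\ge c\,t^{-\beta_r},\qquad\lambda_{\min}(F_t(0))\le Kt^{2\rho-1}.\tag{22}$$
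This proves Theorem 3(b). ∎

**Proof of Corollary 4.** By Section 4, the optimal pair in (9) for $P=\lambda I$ satisfies
$$\|u_\lambda\|_t^2+\lambda\,\mathbb E|x_\lambda(t)|^2\le Kt^{-\beta_r}|\xi|^2.$$
The terminal state is a continuous affine function of the control. A weak limit point of $u_\lambda$, as $\lambda\to\infty$, is therefore a null control with the stated energy.

Conversely, any null control $u$ for $\xi$ gives $\xi'F_t(P)\xi\le K(|\xi|^2+\|u\|_t^2)$ for all $P\ge0$. Optimality now follows from (22). ∎

## References

[B] P. Bougerol, Kalman filtering with random coefficients and contractions, *SIAM J. Control Optim.* 31 (1993), 942–959.

[G] D. Goreac, A Kalman-type condition for stochastic approximate controllability, *C. R. Math. Acad. Sci. Paris* 346 (2008), 183–188.

[GQ] S. Gaubert and Z. Qu, The contraction rate in Thompson metric of order-preserving flows on a cone – application to generalized Riccati equations, arXiv:1206.0448; *J. Differential Equations* 256 (2014), 2902–2948. Numbering and quotations follow the arXiv version.

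[GQ2] S. Gaubert and Z. Qu, Dobrushin ergodicity coefficient for Markov operators on cones, and beyond, arXiv:1302.5226.

[LL] J. Lawson and Y. Lim, A Birkhoff contraction formula with applications to Riccati equations, *SIAM J. Control Optim.* 46 (2007), 930–951.

[LiW] C. Liverani and M. P. Wojtkowski, Generalization of the Hilbert metric to the space of positive definite matrices, *Pacific J. Math.* 166 (1994), 339–355.

[LüW] Q. Lü and Y. Wang, A unified Kalman-type classification of controllability for linear stochastic systems, arXiv:2610.14975 (2026).

[N] R. D. Nussbaum, Finsler structures for the part metric and Hilbert's projective metric and applications to ordinary differential equations, *Differential Integral Equations* 7 (1994), 1649–1707.

[NW] R. D. Nussbaum and C. Walsh, A metric inequality for the Thompson and Hilbert geometries, *J. Inequal. Pure Appl. Math.* 5 (2004), Article 54.

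[S] T. I. Seidman, How violent are fast controls?, *Math. Control Signals Systems* 1 (1988), 89–95.

[ST] M. Sîrbu and G. Tessitore, Null controllability of an infinite dimensional SDE with state- and control-dependent noise, *Systems Control Lett.* 44 (2001), 385–394.

[SWY] J. Sun, H. Wang and J. Yong, Turnpike properties for stochastic linear-quadratic optimal control problems, *Chinese Ann. Math. Ser. B* 43 (2022), 999–1022.

[YZ] J. Yong and X. Y. Zhou, *Stochastic Controls: Hamiltonian Systems and HJB Equations*, Springer, 1999.

[ZC] W. Zhang and B.-S. Chen, On stabilizability and exact observability of stochastic systems with their applications, *Automatica* 40 (2004), 87–94.
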